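\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Bifurcation type of a moving cell: a short proof]{A short proof of the formula for the bifurcation type in a 2D free boundary model of a moving cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berlyand, Krupchytskyi and Laux computed the curvature of the branch of traveling waves in a 2D free boundary model of a cell with nonlinear myosin diffusion. Its sign decides whether the onset of motion is supercritical or subcritical. We give a short, self-contained proof of their formula, including the existence of the branch.

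A first integral reduces the quasilinear system to one semilinear equation. The curvature is then read off from Green's identity on the unknown domain, without a third-order expansion of the system. The proof also shows that their non-degeneracy hypothesis can be dropped and that two derivatives of the diffusion coefficient suffice.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: 35B32; 35R35; 92C17.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}

A resting cell can start to crawl in two ways. Its speed may grow continuously from zero as a parameter crosses a threshold, or it may jump. In free boundary models of contraction-driven motility, these scenarios correspond to a supercritical and a subcritical pitchfork bifurcation of traveling waves (TWs).

The 1D model is due to Recho, Putelat and Truskinovsky \cite{RPT13,RPT15}. For linear myosin diffusion, 2D traveling waves were constructed and studied in \cite{BFR,RB,SRB}. Nonlinear diffusion can change the type of the bifurcation. In 1D this was found by a normal form computation in the limit of vanishing friction \cite{ChR}, and numerically for a van der Waals model \cite{DZS}.

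In 2D, Berlyand, Krupchytskyi and Laux \cite{BKL} obtained a formula for the curvature of the bifurcating branch for a general diffusion coefficient. Their proof, the only one we know of, has two parts. The Crandall--Rabinowitz theorem is applied to the quasilinear system, which involves an auxiliary unknown, an index computation, and a transversality computation with Bessel functions. Then the system and its three boundary conditions are expanded to third order, and a solvability condition is extracted.

In the proof given here, the inversion of one triangular linear operator yields both the branch and its second-order term. Transversality reduces to the positivity of a Dirichlet integral, and one exact identity replaces the third-order system. No result of \cite{BKL} is used.

\subsection{Formulation of the problem}

The cell occupies a domain $\Omega(t)\subset\R^2$ with outer normal $\nu$, boundary curvature $H$ and normal velocity $V_\nu$. In the model of \cite{BKL}, the stress $\sigma$ and the myosin density $m$ satisfy
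\begin{equation}\label{eq:model}
\begin{aligned}
&Z\Delta\sigma=\sigma-Pm,\qquad \p_tm=\Div\bigl(D(m)\nabla m-Km\nabla\sigma\bigr)&&\text{in }\Omega(t),\\
&\p_\nu m=0,\qquad \sigma=1-|\Omega(t)|-\gamma H,\qquad K\p_\nu\sigma=V_\nu&&\text{on }\p\Omega(t),
\end{aligned}
\end{equation}
together with $\int_{\Omega(t)}m=1$. The constants $P,Z,\gamma>0$ are fixed, and the P\'eclet number $K>0$ is the bifurcation parameter.

The resting cell is the disk of radius $R_0$ with $m=m_0=1/(\pi R_0^2)$ and $\sigma=Pm_0$, where $R_0$ is the largest positive zero of
\[
q(R)=1-\frac{\gamma}{R}-\pi R^2-\frac{P}{\pi R^2}.
\]
Throughout, this zero is understood to be simple. As $q$ is strictly concave, this leaves out only the limiting curve in the $(P,\gamma)$-plane beyond which no resting state exists. The same convention is needed, though not listed, in \cite{BKL}: on that curve the linear problem for the radial second-order terms, which enter the coefficients $A_i$ below, is singular.

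A TW is a solution that is stationary in the frame moving with velocity $Ve_1$. As in \cite{BKL}, we consider TWs that are even in $x_2$, with $m,\sigma\in H^2(\Omega)$ and
\begin{equation}\label{eq:shape}
\Omega=\{|x|<R_0(1+\rho(\theta))\},\qquad \rho\in H^{7/2}(S^1),\qquad \int_0^{2\pi}\rho\cos\theta\,d\theta=0 .
\end{equation}
The last condition removes translations. Functions on $\Omega$ are compared by pulling them back to the unit disk, see Section~\ref{sec:existence}.

\subsection{Main results}

Write $D_0,D_0',D_0''$ for the values of $D,D',D''$ at $m_0$, and set $z=Z/R_0^2$. The critical P\'eclet number is $K_0=\lambda_0D_0/(Pm_0)$, where $\lambda_0>0$ is any fixed solution of
\begin{equation}\label{eq:bif}
J_1(\alpha)=\lambda_0\,\alpha J_1'(\alpha),\qquad \alpha^2=\frac{\lambda_0-1}{z}.
\end{equation}
Here $J_n$ is the Bessel function of the first kind, and $\alpha$ may be real or imaginary. Note that $\lambda_0$ does not depend on $D$. We assume the non-resonance condition of \cite{BKL},
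\begin{equation}\label{eq:nonres}
J_n'(\alpha)\ne0\qquad\text{for all }n\ge2 .
\end{equation}

\begin{proposition}[Existence and bifurcation of TWs]\label{prop}
Assume \eqref{eq:bif} and \eqref{eq:nonres}, and let $D$ be positive and of class $C^\ell$ near $m_0$, with $\ell\ge2$. Then there is a $C^\ell$ family of TWs of \eqref{eq:model}, parametrized by small velocities $V$ and with P\'eclet number $K(V)$, which at $V=0$ is the resting state with $K(0)=K_0$. It contains every TW near the resting state with $K$ near $K_0$ and small $V\neq0$.
\end{proposition}

\begin{theorem}[Bifurcation type]\label{thm}
Under the assumptions of Proposition~\ref{prop}, we have $K(V)=K_0+K_2V^2+o(V^2)$ with
\begin{equation}\label{eq:K2}
K_2=A_1\frac{D''(m_0)}{D(m_0)^2}+A_2\frac{D'(m_0)^2}{D(m_0)^3}+A_3\frac{D'(m_0)}{D(m_0)^2}+A_4\frac1{D(m_0)} .
\end{equation}
The coefficients $A_i=A_i(P,Z,\gamma)$ do not depend on $D$. They are given explicitly by \eqref{eq:beta}--\eqref{eq:A} and coincide with those of \cite{BKL}. Moreover,
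\[
A_1>0,\qquad A_2+m_0A_3+m_0^2A_4=0 .
\]
\end{theorem}

This contains Theorem~1 of \cite{BKL}, which assumes in addition that $D\in C^4$ and that $\int_0^1tJ_1(\alpha t)^2\,dt\ne z\alpha J_1'(\alpha)$.

\begin{remark}
Since $A_1>0$, both types occur for all admissible $P,Z,\gamma$. For fixed $D_0$ and $D_0'$, the bifurcation is supercritical ($K_2>0$) when $D_0''$ is above a threshold and subcritical ($K_2<0$) when it is below. The linear relation reflects the case $D(m)=m$, in which the disk itself travels with any small velocity at $K=K_0$.
\end{remark}

\subsection{Ideas of the proofs}

In a TW the myosin flux vanishes in the moving frame. Hence $m$ is a function of $K\sigma-Vx_1$, and $D$ enters only through this function. For linear diffusion, this is the reduction to a Liouville-type equation in \cite{RPT15,BFR,RB}. It is classical for Keller--Segel steady states \cite{Sch}, and the potential $\int D(m)\,dm/m$ that we use appears in 1D in \cite{ChR}. We construct the branch by dividing by $V$ and applying the implicit function theorem, which is the device behind \cite{CR}.

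The test function $\psi$ below is the one introduced in \cite{BKL}. Two observations about it shorten the argument. First, $\psi$ is a multiple of the Laplacian of the critical mode, and this gives transversality. Second, $\psi$ solves a Helmholtz equation in the whole plane, so it can be tested against the exact equation on the exact domain. Because the boundary stress exerts no net force, the resulting boundary term is a product of two factors of order $V^2$, and it does not affect $K_2$.

\section{Proof of Theorem~\ref{thm}: Change of bifurcation type}\label{sec:type}

The theorem follows from three lemmas, whose proofs are in Appendix~\ref{app:lemmas}. We use the variable $y=x/R_0$, with polar coordinates $(r,\theta)$, and the domain $\omega=\Omega/R_0$. Let $B$ be the unit disk and $\av f=\frac1\pi\int_Bf$. Set
\[
v=\frac{R_0V}{D_0},\qquad \lambda=\frac{KPm_0}{D_0},\qquad \Gamma=\frac{\gamma}{Pm_0R_0},\qquad E=\frac{\pi R_0^2}{Pm_0},
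\]
and $\kappa=2E-\Gamma-2$. Then $\kappa=-R_0q'(R_0)/(Pm_0)\neq0$.

Define $g\in C^{\ell+1}$ near $0$ by $D(m_0g)\,g'=D_0\,g$ and $g(0)=1$. Then $g'(0)=1$, and differentiating the equation twice gives
\begin{equation}\label{eq:ab}
a:=g''(0)=1-d_1,\qquad b:=g'''(0)=(1-d_1)(1-3d_1)-d_2,
\end{equation}
where $d_1=m_0D_0'/D_0$ and $d_2=m_0^2D_0''/D_0$.

\begin{lemma}[Reduction to one equation]\label{lem:red}
The TWs with $m$ uniformly close to $m_0$ are exactly those given by
\[
m=m_0\,g(u),\qquad \sigma=Pm_0\Bigl(1+\frac s\lambda\Bigr),\qquad s:=u+vy_1+c,
\]
where $c\in\R$, the function $u$ is uniformly small, and
\begin{subequations}\label{eq:red}
\begin{align}
z\Delta u-s+\lambda\bigl(g(u)-1\bigr)&=0&&\text{in }\omega,\label{eq:red1}\\
\p_\nu u&=0&&\text{on }\p\omega,\label{eq:red2}\\
s+\lambda\bigl[\Gamma(H-1)+E(|\omega|/\pi-1)\bigr]&=0&&\text{on }\p\omega,\label{eq:red3}\\
\tfrac1\pi\textstyle\int_\omega g(u)-1&=0.\label{eq:red4}
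\end{align}
\end{subequations}
\end{lemma}

We next introduce some functions and constants that do not depend on $D$. Condition \eqref{eq:nonres} gives $\alpha\ne0$, so $\lambda_0\ne1$. Since $J_1$ and $J_1'$ have no common zero, \eqref{eq:bif} shows that $J_1'(\alpha)$ and $J_0'(\alpha)=-J_1(\alpha)$ are nonzero too. Thus $\alpha^2$ is not a Neumann eigenvalue of $-\Delta$ in $B$, and
\begin{equation}\label{eq:neu}
(z\Delta+\lambda_0-1,\ \p_r)\colon H^2(B)\to L^2(B)\times H^{1/2}(\p B)\quad\text{is an isomorphism.}
\end{equation}
The test function and the critical mode are the real, smooth functions
\[
\psi=\frac{J_1(\alpha r)}{J_1(\alpha)}\cos\theta,\qquad \phi=\frac{y_1-\lambda_0\psi}{\lambda_0-1}=:\Phi(r)\cos\theta .
\]
By Bessel's equation and \eqref{eq:bif},
\begin{equation}\label{eq:modes}
\begin{aligned}
&z\Delta\psi=(1-\lambda_0)\psi,\qquad z\Delta\phi=\lambda_0\psi=y_1-(\lambda_0-1)\phi&&\text{in }\R^2,\\
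&\psi=\lambda_0\p_r\psi=-\phi=\cos\theta,\qquad \p_r\phi=0&&\text{on }\p B.
\end{aligned}
\end{equation}
Writing $\psi=z\Delta\phi/\lambda_0$ and integrating by parts, we get
\begin{equation}\label{eq:M}
\begin{gathered}
M:=-\av{\psi\phi}=\frac z{\lambda_0}\av{|\nabla\phi|^2}>0,\\
\av{\psi\phi^3}=-\frac{3z}{\lambda_0}\av{\phi^2|\nabla\phi|^2}<0,\qquad \av{\psi y_1}=\frac z{\lambda_0}.
\end{gathered}
\end{equation}

Let $w=w_0(r)+w_2(r)\cos2\theta$ be the solution of
\begin{equation}\label{eq:w}
z\Delta w+(\lambda_0-1)w=-\tfrac12\lambda_0\phi^2\ \text{ in }B,\qquad \p_rw=0\ \text{ on }\p B.
\end{equation}
Explicitly, with $r_-=\min(r,t)$, $r_+=\max(r,t)$ and the Bessel functions $Y_n$ of the second kind, variation of constants gives
\[
w_n(r)=-\frac{\pi\lambda_0}{8z}\int_0^1J_n(\alpha r_-)\Bigl[Y_n(\alpha r_+)-\frac{Y_n'(\alpha)}{J_n'(\alpha)}J_n(\alpha r_+)\Bigr]\Phi(t)^2\,t\,dt .
\]
Finally, put $\tau=-\av{w+\frac12\phi^2}$ and
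\begin{equation}\label{eq:eta}
\eta_0=-\frac1\kappa\Bigl(\tau+\frac{w_0(1)}{\lambda_0}\Bigr),\qquad \eta_2=-\frac{w_2(1)}{3\lambda_0\Gamma},\qquad k=\tau-2\eta_0 .
\end{equation}

\begin{lemma}[Second-order expansion]\label{lem:exp}
Along the branch of Proposition~\ref{prop}, with $u$ pulled back to $B$, we have $\lambda=\lambda_0+\lambda_2v^2+o(v^2)$ for some $\lambda_2\in\R$, and
\[
(u,\rho,c)=v(\phi,0,0)+v^2(u_2,\rho_2,c_2)+O(v^3)
\]
in $H^2(B)\times H^{7/2}(S^1)\times\R$, where
\[
u_2=a(w+k),\qquad \rho_2=a(\eta_0+\eta_2\cos2\theta),\qquad c_2=a(\lambda_0-1)k .
\]
\end{lemma}

\begin{lemma}[Exact identity]\label{lem:id}
Let $Q=\lambda_0y_1\psi-z\p_1\psi$. Every solution of \eqref{eq:red} satisfies
\begin{equation}\label{eq:id}
\int_\omega\psi\bigl[\lambda(g(u)-1)-\lambda_0u\bigr]
=v\int_\omega Q+\lambda_0c\int_\omega\psi+z\int_{\p\omega}s\,\p_\nu\Bigl(\psi-\frac{y_1}{\lambda_0}\Bigr).
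\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
We evaluate \eqref{eq:id} up to $o(v^3)$. By Lemma~\ref{lem:exp}, $c=O(v^2)$, and $\rho=O(v^2)$ in $C^2(S^1)$.

The last two terms of \eqref{eq:id} are $O(v^4)$. Indeed, $\int_\omega\psi=O(v^2)$ because $\int_B\psi=0$. On $\p\omega$ we have $s=O(v^2)$ by \eqref{eq:red3}, and $\p_\nu(\psi-y_1/\lambda_0)=O(v^2)$ because the corresponding normal derivative on $\p B$ vanishes by \eqref{eq:modes}.

Next, \eqref{eq:modes} and \eqref{eq:M} give $\av Q=z-z=0$, and
\[
Q=\Bigl(\lambda_0-z-\frac z{\lambda_0}\Bigr)\cos^2\theta+z\cos2\theta\qquad\text{on }\p B .
\]
Hence $v\int_\omega Q=v^3\int_{\p B}\rho_2Q+o(v^3)=\pi a\Theta v^3+o(v^3)$, where
\[
\Theta=\Bigl(\lambda_0-z-\frac z{\lambda_0}\Bigr)\Bigl(\eta_0+\frac{\eta_2}2\Bigr)+z\eta_2 .
\]

On the left of \eqref{eq:id}, Taylor's formula shows that the bracket, pulled back to $B$, is
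\[
\tfrac12\lambda_0a\phi^2v^2+(\lambda_2\phi+\lambda_0N)v^3+o(v^3),\qquad N:=a\phi u_2+\tfrac16b\phi^3,
\]
uniformly. The pull-back changes $\psi\,dy$ by $O(v^2)$, which contributes only $O(v^4)$. Also $\av{\psi\phi^2}=0$, since the integrand is odd in $y_1$. Comparing the coefficients of $v^3$ gives
\begin{equation}\label{eq:lambda2}
M\lambda_2=\lambda_0\av{\psi N}-a\Theta .
\end{equation}
Since $K_2=R_0^2\lambda_2/(Pm_0D_0)$, this says that $D_0K_2=\beta_1a+\beta_2a^2+\beta_3b$, where, with $C=R_0^2/(Pm_0M)$,
\begin{equation}\label{eq:beta}
\beta_1=-C\Theta,\qquad \beta_2=C\lambda_0\av{\psi\phi\,(w+k)},\qquad \beta_3=\tfrac16C\lambda_0\av{\psi\phi^3}.
\end{equation}
These three numbers do not depend on $D$. Inserting \eqref{eq:ab} yields \eqref{eq:K2} with
\begin{equation}\label{eq:A}
\begin{aligned}
A_1&=-m_0^2\beta_3,& A_2&=m_0^2(\beta_2+3\beta_3),\\
A_3&=-m_0(\beta_1+2\beta_2+4\beta_3),\qquad& A_4&=\beta_1+\beta_2+\beta_3 .
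\end{aligned}
\end{equation}
The linear relation is immediate, and $A_1>0$ by \eqref{eq:M}. Appendix~\ref{app:compare} checks that the longer expressions in \cite{BKL} have the same values.
\end{proof}

\section{Proof of Proposition~\ref{prop}: Existence and bifurcation of TWs}\label{sec:existence}

\begin{proof}[Proof of Proposition~\ref{prop}]
By Lemma~\ref{lem:red}, it suffices to solve \eqref{eq:red}.

\medskip
\textbf{Step 1.} \emph{Functional setting.}
Fix a smooth function $\chi$ that equals $0$ near $0$ and $1$ near $1$. For small $\rho\in H^{7/2}(S^1)\subset C^2(S^1)$, the map $y\mapsto(1+\chi(r)\rho(\theta))y$ is a $C^2$ diffeomorphism of $\overline B$ onto $\overline\omega$. Pulling back the left-hand sides of \eqref{eq:red} defines a map $F(\xi,v,\lambda)$, where
\[
\begin{aligned}
\xi=(u,\rho,c)&\in H^2(B)\times H^{7/2}(S^1)\times\R,\\
F&\in L^2(B)\times H^{1/2}(S^1)\times H^{3/2}(S^1)\times\R .
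\end{aligned}
\]
All functions are even in $\theta$, and $\rho$ has no $\cos\theta$ mode.

The map $F$ is $C^{\ell+1}$ near $(0,0,\lambda_0)$. Indeed, the coefficients of the transformed $\Delta$ and $\p_\nu$ depend smoothly on $\rho$ in $C(\overline B)$ and $C^1(S^1)$, respectively. The curvature depends smoothly on $\rho$ in the Banach algebra $H^{3/2}(S^1)$. Finally, $u\mapsto g(u)$ is $C^{\ell+1}$ near $0$ in $C(\overline B)\supset H^2(B)$.

We have $F(0,0,\lambda)=0$. Let $\bar\rho$ be the mean of $\rho$. To first order, $H=1-\rho-\rho''$ and $|\omega|/\pi=1+2\bar\rho$. So the linearization of $F$ in $(\xi,v)$ at $(0,0,\lambda)$ is $L_\lambda\xi+v(-y_1,0,y_1,0)$, where
\[
L_\lambda\xi=\Bigl(z\Delta u+(\lambda-1)u-c,\ \ \p_ru,\ \ u+c+\lambda\bigl[2E\bar\rho-\Gamma(\rho+\rho'')\bigr],\ \ \av u+2\bar\rho\Bigr).
\]
By \eqref{eq:modes}, it vanishes at $\lambda=\lambda_0$, $v=1$ and $\xi=\xi_1:=(\phi,0,0)$.

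\medskip
\textbf{Step 2.} \emph{The operator $\mathcal L(\xi,\mu)=L_{\lambda_0}\xi+\mu(\phi,0,0,0)$, $\mu\in\R$, is an isomorphism.}
We solve $\mathcal L(\xi,\mu)=(f_1,f_2,f_3,f_4)$, writing $c=(\lambda_0-1)h$ with $h\in\R$. By \eqref{eq:neu}, the first two equations are equivalent to
\[
u=u_f+h-\mu\,p(r)\cos\theta,
\]
where $u_f$ and $p(r)\cos\theta$ solve the Neumann problem with data $(f_1,f_2)$ and $(\phi,0)$. Green's formula for $p\cos\theta$ and $\psi$ gives $\av{\psi\phi}=-zp(1)/\lambda_0$. Hence $p(1)>0$ by \eqref{eq:M}. The last two equations become
\begin{align*}
-\mu\,p(1)\cos\theta+\lambda_0\bigl[h+2E\bar\rho-\Gamma(\rho+\rho'')\bigr]&=f_3-u_f|_{\p B},\\
h+2\bar\rho&=f_4-\av{u_f}.
\end{align*}
The $\cos\theta$ mode determines $\mu$. For $n\ge2$, the $\cos n\theta$ mode of $\rho$ is found by dividing by $\lambda_0\Gamma(n^2-1)$, which gains the required two derivatives. What remains prescribes $h+(\kappa+2)\bar\rho$ and $h+2\bar\rho$. This determines $h$ and $\bar\rho$, because $\kappa\ne0$.

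\medskip
\textbf{Step 3.} \emph{The branch.}
The map
\[
G(\zeta,\lambda,v)=\int_0^1\bigl[F_\xi(tv\zeta,tv,\lambda)\zeta+F_v(tv\zeta,tv,\lambda)\bigr]dt
\]
is $C^\ell$ and equals $F(v\zeta,v,\lambda)/v$ for $v\ne0$. By Step~1, it vanishes at $(\xi_1,\lambda_0,0)$, and its derivative in $(\zeta,\lambda)$ there is $\mathcal L$. The implicit function theorem gives a locally unique $C^\ell$ curve of zeros $(\zeta(v),\lambda(v))$ through $(\xi_1,\lambda_0)$. Then $\xi=v\zeta(v)$ solves \eqref{eq:red}. By Lemma~\ref{lem:red}, this is a family of TWs, which is $C^\ell$ in $V$ with the pulled-back $m$ and $\sigma$ taken in $C(\overline B)$. The solutions are classical by Schauder theory.

Conversely, as a zero $(\xi,v,\lambda)$ of $F$ with $v\ne0$ tends to $(0,0,\lambda_0)$, Step~1 gives $L_{\lambda_0}(\xi-v\xi_1)=o(\|\xi\|+|v|)$. Since $L_{\lambda_0}$ is bounded below by Step~2, $\xi/v\to\xi_1$. So all such zeros near $(0,0,\lambda_0)$ lie on the curve.
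\end{proof}

\appendix

\section{Proof of the lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Define $u$ by $m=m_0g(u)$, so that $D(m)\nabla m=D_0m\nabla u$. In the original variables, let $\Pi=D_0u-K\sigma+Vx_1$. For a TW, $\p_tm=-V\p_1m$ and $V_\nu=V\nu_1$. The myosin equation and the two Neumann conditions in \eqref{eq:model} are therefore equivalent to
\[
\Div(m\nabla\Pi)=0\ \text{ in }\Omega,\qquad \p_\nu\Pi=\p_\nu u=0\ \text{ on }\p\Omega .
\]
Multiplying by $\Pi$ gives $\int_\Omega m|\nabla\Pi|^2=0$. So these conditions hold if and only if $\Pi$ is constant and \eqref{eq:red2} holds. Constancy of $\Pi$ is the stated formula for $\sigma$. Substituting it, and using $q(R_0)=0$, turns the stress equation, the stress boundary condition and the mass constraint into \eqref{eq:red1}, \eqref{eq:red3} and \eqref{eq:red4}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
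Since $\zeta$ and $\lambda$ are $C^2$ functions of $v$, we have
\[
\xi=v\xi_1+v^2\xi_2+O(v^3),\qquad \lambda=\lambda_0+\lambda_1v+\lambda_2v^2+o(v^2).
\]
As $\rho=O(v^2)$, all nonlinear terms of $F$ that involve $\rho$ are $O(v^3)$. The coefficient of $v^2$ in $F=0$ is thus
\[
\mathcal L(\xi_2,\lambda_1)=-\tfrac12a\bigl(\lambda_0\phi^2,\,0,\,0,\,\av{\phi^2}\bigr).
\]
By Step~2 it suffices to check that $\lambda_1=0$ and $\xi_2=(u_2,\rho_2,c_2)$ solve this equation. The first two components follow from \eqref{eq:w}. The last two follow from
\[
w_0(1)+\lambda_0\bigl[k+(\kappa+2)\eta_0\bigr]=0,\qquad w_2(1)+3\lambda_0\Gamma\eta_2=0,\qquad k+2\eta_0=\tau,
\]
which is \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
We have $z\Delta s=s-\lambda(g(u)-1)$ in $\omega$ and $\p_\nu s=v\nu_1$ on $\p\omega$. Green's formula for $s$ and $\psi$ gives
\[
\int_\omega\psi\bigl[\lambda_0s-\lambda(g(u)-1)\bigr]=zv\int_\omega\p_1\psi-z\int_{\p\omega}s\,\p_\nu\psi .
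\]
On a closed curve $\int\nu=0$, and $\int H\nu=0$ because $-H\nu$ is the arclength derivative of the unit tangent. Hence \eqref{eq:red3} implies $\int_{\p\omega}s\nu_1=0$, and we may replace $\psi$ by $\psi-y_1/\lambda_0$ in the last integral. Inserting $s=u+vy_1+c$ on the left gives \eqref{eq:id}.
\end{proof}

\section{Comparison with the original coefficients}\label{app:compare}

This appendix only translates \eqref{eq:lambda2} into the notation of \cite{BKL}. Here $r=|x|$. Let $m_j$ and $\sigma_j$ be the coefficients of $V^j$ in $m$ and $\sigma$, with $m_1=m_{11}(r)\cos\theta$ and $\sigma_1=\sigma_{11}(r)\cos\theta$. Let $\rho_{20}+\rho_{22}\cos2\theta$ be the coefficient of $V^2$ in the radius. Put $\hat\rho=\rho_{20}+\frac12\rho_{22}$ and $U(r)=J_1(\alpha r/R_0)/J_1(\alpha)$.

In \cite[Section~2]{BKL}, the $A_i$ are defined by collecting the four monomials of \eqref{eq:K2} in the expression $(I_1+I_2+I_3)/I_0$, where
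\begin{align*}
I_0&=-\frac{ZR_0}{K_0^2}+\frac{Pm_0}{D_0}\int_0^{R_0}\sigma_{11}U\,r\,dr,\\
I_1&=-P\Bigl[\hat\rho\Bigl(\frac{K_0m_0}{D_0}\sigma_{11}''-m_{11}''\Bigr)+\frac{\rho_{22}}{R_0^2}m_{11}\Bigr]_{r=R_0}\int_0^{R_0}U\,r^2\,dr,\\
I_2&=-\frac P{D_0}\int_0^{R_0}(\mathcal Gf)\,U\,r\,dr,\qquad
I_3=ZR_0\hat\rho\Bigl(\sigma_{11}''(R_0)-\frac{U'(R_0)}{K_0}\Bigr).
\end{align*}
Here $f(r)\cos\theta$ is the $\cos\theta$ mode of $\Div\mathbf J$, with
\[
\mathbf J=\nabla\bigl(D_0'm_1m_2+\tfrac16D_0''m_1^3\bigr)+m_2e_1-K_0(m_2\nabla\sigma_1+m_1\nabla\sigma_2),
\]
and
\[
\mathcal Gf=\frac1{2r}\int_0^rt^2f\,dt+\frac r2\int_r^{R_0}f\,dt+\frac r{2R_0^2}\int_0^{R_0}t^2f\,dt .
\]
Thus $(\mathcal Gf)\cos\theta$ solves $-\Delta(\cdot)=f\cos\theta$ in the disk of radius $R_0$, with zero Neumann data.

Set $\epsilon=R_0/D_0$, so that $v=\epsilon V$, and $\Lambda=R_0^3\epsilon^2/K_0=Pm_0R_0^2\epsilon^3/\lambda_0$. Evaluating $\phi$, $u_2$ and $N$ at $y=x/R_0$, we obtain from Lemmas~\ref{lem:red} and~\ref{lem:exp}
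\[
\begin{gathered}
m_1=\epsilon m_0\phi,\qquad m_2=\epsilon^2m_0\bigl(u_2+\tfrac12a\phi^2\bigr),\qquad \rho_{2n}=R_0\epsilon^2a\eta_n,\\
K_0\sigma_1=R_0(\phi+y_1),\qquad K_0\sigma_2=D_0\epsilon^2(u_2+c_2).
\end{gathered}
\]
In particular, the round bracket in $I_1$ vanishes. By \eqref{eq:modes}, $\Phi(1)=-1$, $\Phi''(1)=\lambda_0/z-1$ and $R_0U'(R_0)=1/\lambda_0$. Together with \eqref{eq:M}, this gives
\[
I_0=-\frac{\lambda_0MR_0^3}{K_0^2},\qquad I_1=\Lambda az\eta_2,\qquad I_3=\Lambda a(\Theta-z\eta_2).
\]

For $I_2$, let $\tilde u=v\phi+v^2u_2$ and $\tilde m=m_0g(\tilde u)$. Then
\[
\begin{aligned}
\tilde m&=m_0+Vm_1+V^2m_2+V^3\epsilon^3m_0N+o(V^3),\\
D_0\nabla\tilde u&=V(K_0\nabla\sigma_1-e_1)+V^2K_0\nabla\sigma_2 .
\end{aligned}
\]
The coefficient of $V^3$ in the identity $D(\tilde m)\nabla\tilde m=D_0\tilde m\nabla\tilde u$ reads $\mathbf J=-D_0m_0\epsilon^3\nabla N$. Since $N$ has zero Neumann data, $(\mathcal Gf)\cos\theta$ is the $\cos\theta$ mode of $D_0m_0\epsilon^3N$. Hence $I_2=-\Lambda\lambda_0\av{\psi N}$.

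By \eqref{eq:lambda2}, $I_1+I_2+I_3=-\Lambda M\lambda_2$, and so
\[
\frac{I_1+I_2+I_3}{I_0}=\frac{\epsilon^2K_0\lambda_2}{\lambda_0}=K_2 .
\]
This holds for every choice of $D_0>0$, $D_0'$ and $D_0''$. The four monomials in \eqref{eq:K2} are linearly independent, so the coefficients of \cite{BKL} are those in \eqref{eq:A}.

\end{document}
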